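\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newtheorem*{lemma}{Lemma}

\title{\bf Threshold and velocity of kink induced phase separation in a holographic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations of a $\mathbb Z_2$ symmetric Einstein-Maxwell-scalar model have shown that kinks start phase separation and launch fronts into the condensate. We determine analytically when this must happen and how fast the instability spreads. The full nonlinear equations of the probe limit imply that the pressure at the center of a symmetric kink is never below that of the normal phase. In any regular evolution, the kink therefore destroys a condensate of lower pressure at every distance. This criterion covers the spinodal region and also a metastable window that ends at the binodal. We further bound the linear spreading velocity from below throughout the spinodal region. Near the tricritical point we show that the binodal is the sharp threshold for static kinks, and we obtain the velocity in closed form, $v_*\propto(\rho-\rho_c)^{1/2}(\rho_s-\rho)^{3/2}$, including its dependence on the quartic and sextic couplings. Its maximum lies one quarter of the way across the spinodal region. We do not prove that the nonlinear front moves at exactly this velocity.
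\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

Holography \cite{Maldacena,HHH} turns the real-time evolution of a strongly coupled medium into a classical problem outside a black hole. It has been used to follow both the motion of topological defects \cite{CLA} and the separation of a medium into coexisting phases \cite{boiling,spinodal}. Most of what is known about these inhomogeneous processes comes from simulations.

Zhao, Nie, Zhang and Zhang \cite{source} simulated a model in which both processes occur in one quench. They found that phase separation begins at the kinks and then invades the condensate, at a velocity that is insensitive to the size of the system and to the initial configuration. They attributed the triggering to the large inhomogeneity of a kink, and left open how the velocity depends on the couplings. In later simulations they found that the velocity has a maximum as a function of the charge density, located at a different density from the fastest phase separation \cite{crossover}. They also observed the expansion of domain wall and vortex cores in two dimensions \cite{seeded}. These works quench into the unstable region, and give neither a criterion for triggering nor a formula for the velocity.

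Two ideas from other fields are relevant. Near a first-order transition, a wall between ordered domains can be wetted by the disordered phase \cite{AllenCahn,FreiPatkos}, and walls can seed the transition \cite{Blasi}. In a one-component Landau theory, wetting follows from the first integral of an ordinary differential equation. Secondly, a perturbation of an unstable state spreads at a velocity fixed by a saddle point of the dispersion relation \cite{vanSaarloos}, which is known explicitly for the Cahn-Hilliard equation \cite{LiuGoldenfeld,vanSaarloos,Scheel}. What remains of these statements in the bulk theory, which is hyperbolic, has infinitely many radial modes, and dissipates only at the horizon?

We first prove an exact pressure inequality at the kink, valid at any amplitude and any time. It excludes symmetric static kinks below the binodal, and near the tricritical point we show that they exist above it (Result~\ref{R1}). Together with the balance of momentum and energy, it forces the kink to destroy the condensate at arbitrarily large distances (Result~\ref{R2}). No linear instability is needed, so the effect extends beyond the region studied in Refs.~\cite{source,crossover,seeded}. We then show that the linear spreading velocity is positive throughout the spinodal region (Result~\ref{R3}), and compute it near the tricritical point and near the spinodal point (Result~\ref{R4}).

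Section~\ref{sec2} describes the model and its homogeneous states. Section~\ref{sec3} contains the four results and their proofs. Section~\ref{sec4} summarizes them and states what remains open.

\section{Holographic model and its homogeneous states}\label{sec2}

\subsection{Setup}

We use the matter Lagrangian of Ref.~\cite{source},
\begin{equation}
\mathcal L_m=-\tfrac14 hF_{\mu\nu}F^{\mu\nu}-\nabla_\mu\Psi\nabla^\mu\Psi-m^2\Psi^2-\lambda\Psi^4-\tau\Psi^6,\qquad h=e^{\alpha\Psi^2},
\end{equation}
with $m^2=-2$ and $\alpha>0$. The fields are probes on the black brane
\begin{equation}
ds^2=z^{-2}\left(-f\,dt_s^2+dz^2/f+dx^2+dy^2\right),\qquad f=1-z^3,
\end{equation}
and do not depend on $y$. We write
\begin{equation}
\Psi=z\psi,\qquad W=z\psi^2+\lambda\psi^4+\tau z^2\psi^6,
\end{equation}
and impose $\psi=0$ at $z=0$ and regularity at $z=1$. Subscripts $t,z,x,\psi$ on scalar quantities denote partial derivatives. A bare integral sign means $\int_0^1dz$.

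Static solutions with $A=\phi(z,x)dt_s$ satisfy
\begin{equation}\label{static}
\psi_{xx}+(f\psi_z)_z-\tfrac12W_\psi+\tfrac14h_\psi\left(\phi_z^2+\phi_x^2/f\right)=0,\qquad (h\phi_x)_x+f(h\phi_z)_z=0,
\end{equation}
with $\phi=\mu$ at $z=0$ and $\phi=0$ at $z=1$. In a homogeneous state $h\phi_z=-\rho$, where $\rho$ is the charge density. The profile $\psi_0(z)$ is then a critical point of the free energy
\begin{equation}\label{G}
G[\psi;\rho]=\int\left(\frac{\rho^2}{2h}+f\psi_z^2+W\right),
\end{equation}
and $\mu=\rho\int h_0^{-1}$, where $h_0=h|_{\psi_0}$. Along a branch of solutions $dG=\mu\,d\rho$, so the pressure $p=\mu\rho-G$ obeys $dp=\rho\,d\mu$. Equivalently, $\psi_0$ is a critical point of
\begin{equation}\label{Omega}
\Omega[\psi;\mu]=\int\left(f\psi_z^2+W\right)-\frac{\mu^2}{2\int h^{-1}},
\end{equation}
with critical value $-p$.

\subsection{Static solutions and phase diagram}\label{sec22}

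The normal phase $\psi=0$ has pressure $\mu^2/2$. We define the pressure deficit of a condensate by
\begin{equation}\label{Delta}
\Delta=\tfrac12\mu^2-p,\qquad d\Delta=-(\rho-\mu)\,d\mu .
\end{equation}
The condensed branch $\psi_0\ge0$ leaves the normal phase at $\rho=\mu=\rho_c$, where $\Delta=0$. On this branch $\rho>\mu$, because $h_0>1$.

Suppose that $\mu$ decreases along the branch from $\rho_c$ to a spinodal point $\rho_s$. This is the situation reported in Ref.~\cite{source} for $\alpha=5$, $\lambda=-4$, $\tau=2.7$. By Eq.~\eqref{Delta}, $\Delta$ is positive on the whole spinodal segment. It stays positive on a further metastable segment, until its next zero $\rho_b$. This zero is the binodal, where the condensate coexists with the normal phase.

These points can be located analytically near the tricritical point of the grand canonical ensemble. The density $\rho_c$ is the one at which the lowest eigenvalue of
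\begin{equation}
L_c=-\partial_zf\partial_z+z-\tfrac12\alpha\rho_c^2z^2
\end{equation}
vanishes. Let $\xi\ge0$ be the zero mode, with $\int\xi^2=1$, and put $S_j=\int(z\xi)^j$ and $g=\alpha\rho_cS_2$. At $\mu=\rho_c$, the quartic part of $\Omega$ evaluated on $\xi$ is
\begin{equation}\label{eps}
\lambda\int\xi^4+\tfrac14\alpha^2\rho_c^2\left(S_4-2S_2^2\right)\equiv(\lambda-\lambda_t)\int\xi^4\equiv-\epsilon .
\end{equation}
At $\lambda=\lambda_t$ the variation of the quartic part is $J=4\lambda_t\xi^3+\alpha^2\rho_c^2(z^4\xi^3-2S_2z^2\xi)$, which is orthogonal to $\xi$.

Write $\psi=q\xi+\eta$ with $\eta\perp\xi$, and eliminate $\eta$ by the implicit function theorem. The reduced potential is analytic in $n=q^2$ and $\nu=\mu-\rho_c$:
\begin{equation}\label{Landau}
\Omega=-\tfrac12\mu^2-g\nu n-\epsilon n^2+wn^3+O(\nu^2n,\ \nu n^2,\ \epsilon n^3,\ n^4),
\end{equation}
where
\begin{equation}\label{w}
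w=\tau\int z^2\xi^6-\tfrac12\alpha^3\rho_c^2\left(\tfrac16S_6-S_2S_4+S_2^3\right)-\tfrac14\int JL_c^{-1}J\equiv(\tau-\tau_t)\int z^2\xi^6 .
\end{equation}
The constants $g$, $\lambda_t$ and $\tau_t$ depend only on $\alpha$. By ``near the tricritical point'' we mean that $\tau>\tau_t$ is fixed and $\epsilon>0$ is sufficiently small.

The conditions $\partial_n\Omega=0$ and $\rho=-\partial_\mu\Omega$ give
\begin{equation}
g\nu=-2\epsilon n+3wn^2[1+O(\epsilon+n)],\qquad \rho-\rho_c=gn[1+O(\epsilon+n)].
\end{equation}
Thus $\mu(\rho)$ is strictly convex, and Eq.~\eqref{Delta} gives $\Delta=\epsilon n^2-2wn^3$ at leading order. Up to factors $1+O(\epsilon)$,
\begin{equation}\label{window}
\rho_s-\rho_c=\frac{g\epsilon}{3w},\qquad \rho_b-\rho_c=\frac{g\epsilon}{2w}.
\end{equation}
To the same accuracy, and uniformly in the spinodal region,
\begin{equation}\label{r}
n=\frac{\epsilon r}{3w},\qquad \mu_\rho\equiv\frac{d\mu}{d\rho}=-\frac{2\epsilon}{g^2}(1-r),\qquad r\equiv\frac{\rho-\rho_c}{\rho_s-\rho_c}.
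\end{equation}

\section{Kinks and phase separation}\label{sec3}

We first rewrite the evolution equations so that their balance laws become simple. We use these laws to treat static and evolving kinks, and then turn to the velocity.

\subsection{Evolution equations and balance laws}

We use the ingoing time $t=t_s-\int_0^zdz'/f$ and the gauge $A_z=0$. The three Maxwell equations are the integrability conditions for a scalar $\chi$ defined by
\begin{equation}
\chi_x=-h\,\partial_zA_t,\qquad \chi_z=-h\,\partial_zA_x,\qquad \chi_t-f\chi_z=hF_{tx}.
\end{equation}
At $z=0$, $\chi_x$ is the local charge density. The Bianchi identity and the scalar equation read
\begin{align}
&\partial_t\frac{\chi_z}{h}+\partial_z\frac{\chi_t-f\chi_z}{h}-\partial_x\frac{\chi_x}{h}=0,\label{chi}\\
&2\psi_{tz}-(f\psi_z)_z-\psi_{xx}+\tfrac12W_\psi+\frac{h_\psi}{4h^2}\left(2\chi_t\chi_z-f\chi_z^2-\chi_x^2\right)=0.\label{psi}
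\end{align}
These are equivalent to the evolution equations of Ref.~\cite{source}. We apply no external electric field, so $\chi_t=\chi_z$ at $z=0$.

Let $u=(\psi,\chi)$, with inner product $\langle X,Y\rangle=2X^\psi Y^\psi+X^\chi Y^\chi/h$. Equations \eqref{chi} and \eqref{psi} follow from
\begin{equation}
\mathcal L=\langle u_t,u_z\rangle-\tfrac12f|u_z|^2-\tfrac12|u_x|^2-W .
\end{equation}
Invariance under translations in $x$ and $t$ gives
\begin{align}
\partial_t\langle u_z,u_x\rangle+\partial_z\langle u_t-fu_z,u_x\rangle&=\partial_x\left(|u_x|^2+\mathcal L\right),\label{mom}\\
\partial_t\mathcal E+\partial_z\langle u_t-fu_z,u_t\rangle&=\partial_x\langle u_x,u_t\rangle,\label{en}
\end{align}
where $\mathcal E=\tfrac12f|u_z|^2+\tfrac12|u_x|^2+W$. The radial fluxes in Eqs.~\eqref{chi}, \eqref{mom} and \eqref{en} all vanish at $z=0$.

Fix a homogeneous reference state $(\psi_0,\rho,\mu)$. We define the local pressure, the local chemical potential, and a combination of the two:
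\begin{equation}
P=\int\left(|u_x|^2+\mathcal L\right),\qquad \hat\mu=\int\frac{\chi_x}{h},\qquad \Pi=P-\mu\hat\mu+\tfrac12\mu^2 .
\end{equation}
In the reference state $\chi=\rho x$, so $P=p$, $\hat\mu=\mu$ and
\begin{equation}\label{far}
\Pi=-\Delta .
\end{equation}
Integrating Eqs.~\eqref{chi} and \eqref{mom} over $z$, and writing $e=(0,1)$, we obtain
\begin{equation}\label{force}
\partial_x\Pi=\partial_t\int\langle u_z,u_x-\mu e\rangle+\langle u_t,u_x-\mu e\rangle\big|_{z=1}.
\end{equation}

\subsection{Pressure at a kink and the threshold for static kinks}

We call a solution \emph{odd} if $\psi$ and $A_x$ are odd in $x$ and $A_t$ is even. Then $\chi$ can be chosen odd. The evolution preserves this property, and the half positive, half negative initial condition of Ref.~\cite{source} has it.

For an odd solution $u$ vanishes on the whole plane $x=0$. There $u_t=u_z=0$, $h=1$ and $W=0$. Therefore, at all times,
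\begin{equation}\label{core}
\Pi(t,0)=\int\left[\psi_x^2+\tfrac12(\chi_x-\mu)^2\right]\ \ge\ 0 .
\end{equation}
This holds for every number $\mu$, so it says that $P\ge\hat\mu^2/2$ at the kink.

\begin{result}\label{R1}
(a) For any couplings, no odd static solution tends, together with its first derivatives, to a homogeneous state with $\Delta>0$ as $x\to\infty$.

(b) Near the tricritical point this threshold is sharp. For $\rho>\rho_b$ in a fixed neighborhood of $\rho_c$, an odd static kink connects $-\psi_0$ to $\psi_0$.
\end{result}

\begin{proof}
(a) By Eq.~\eqref{force}, $\Pi$ is constant in a static solution. Equations \eqref{far} and \eqref{core} then give $\Delta\le0$.

(b) We use the center manifold theorem in the following form \cite{Mielke,HaragusIooss}. Let $U_x=\mathsf AU+\mathsf N(U)$ be an equation in a Hilbert space. Assume that $\mathsf N$ is a smooth map from the domain of $\mathsf A$ to that space, depends smoothly on parameters, and vanishes to second order at their reference values. Assume also that $\mathsf A$ has a finite-dimensional spectral subspace on the imaginary axis, separated from the rest of its spectrum by a gap, and that $\|(\mathsf A-is)^{-1}\|=O(1/|s|)$ for large real $s$. Then, for nearby parameters, all small bounded solutions lie on a locally invariant manifold of that dimension, which inherits the symmetries of the equation.

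We apply this to Eqs.~\eqref{static} for $\psi$ and $\tilde\phi=\phi-\mu(1-z)$, near $\mu=\rho_c$ and $\lambda=\lambda_t$. The linear part is
\begin{equation}
\psi_{xx}=L_c\psi,\qquad \tilde\phi_{xx}=-f\tilde\phi_{zz}.
\end{equation}
These operators are self-adjoint with discrete spectrum in $L^2(dz)$ and $L^2(dz/f)$ respectively, and positive apart from the zero mode $\xi$. This gives the spectral assumptions in the energy space. The nonlinear terms are at most quadratic in first derivatives. They are smooth maps by the Sobolev embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ on the two-dimensional Euclidean section of the black hole.

The manifold is two-dimensional, with coordinates $q=\int\xi\psi$ and $q_x$. The conserved pressure is even in each of them, and its quadratic part at $\mu=\rho_c$ is $q_x^2$. Hence
\begin{equation}
P=V(q)+q_x^2\,[1+o(1)].
\end{equation}
Conservation of $P$ gives $V'(q)=-2[1+o(1)]q_{xx}$ on the line $q_x=0$. So the critical points of $V$ are exactly the homogeneous states at this $\mu$, and the critical values are their pressures.

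Let $q_0>0$ represent the state with $\rho>\rho_b$, for which $p>\mu^2/2$. By convexity of $\mu(\rho)$, the only critical points with $|q|<q_0$ are the normal state and possibly a pair of spinodal states. All of them have pressure at most $\mu^2/2$. Thus $V<p$ for $|q|<q_0$, since otherwise $V$ would have an interior maximum of height at least $p$. The level set $P=p$ therefore contains an arc with $q_x>0$ joining $(-q_0,0)$ to $(q_0,0)$. This orbit is the kink, and by symmetry it is odd about the point where $q=0$.
\end{proof}

\subsection{Kink induced phase separation}

We now consider an odd solution on a ring of length $L_x=2\ell\ge2$, with $t=0$ chosen after the quench. There are kinks at $x=0$ and $x=\ell$, and $u_t=0$ at both. Let $E(t)=\int_0^\ell dx\int\mathcal E$. By Eq.~\eqref{en}, the energy lost up to time $t$ is
\begin{equation}\label{D}
D(t)\equiv E(0)-E(t)=\int_0^tdt'\int_0^\ell dx\,|u_t|^2\big|_{z=1}.
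\end{equation}
Such horizon fluxes are the standard measure of dissipation in the probe limit \cite{CLA,boiling}.

We measure the distance from the reference state through $a=|\psi|-\psi_0$ and $b=\chi-\rho x$, so that a mere change of sign of the condensate does not count. The local and total deviations are
\begin{equation}
d(t,x)=\int\left(|a|+|a_z|+|\psi_x|+|b_z|+|b_x|\right),\qquad N(t)=\int_0^\ell dx\int a^2 .
\end{equation}
For structures of finite amplitude, $N$ is of the order of the invaded length. A bar denotes the average over $0\le t\le T$.

We call the evolution \emph{regular} if it is smooth and if $\psi$ and the first derivatives of $\psi$ and $\chi$ stay bounded by a constant $\Lambda$. Below, $c$ and $C$ are positive constants that depend only on $\Lambda$, the couplings and the reference state. In particular they do not depend on $\ell$, $x$ or $T$.

\begin{result}\label{R2}
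Consider a regular odd evolution and any homogeneous state with $\Delta>0$.

(a) That state cannot persist at any point. For every $0\le x\le\ell$,
\begin{equation}\label{R2a}
\bar d(x)\ge c\qquad\text{whenever}\qquad T\ge C(1+x\ell).
\end{equation}

(b) Suppose that its density $\rho$ is the mean density on the ring, and let $E_0=\max\{0,E(0)-\ell G\}$. Then for $T\ge C$,
\begin{equation}\label{R2b}
\frac1{2T}\int_0^{2T}N(t)\,dt\ \ge\ c\,\min\{\ell,\sqrt T\}-E_0 .
\end{equation}
\end{result}

If the initial state consists of localized kinks in an otherwise homogeneous condensate, $E_0$ does not grow with $\ell$. The deviation then grows at least as $\sqrt T$ until it is proportional to the size of the system.

\begin{proof}
Integrate Eq.~\eqref{force} from $0$ to $x$ and average over time. The value at the kink is nonnegative by Eq.~\eqref{core}. The total time derivative contributes $O(x/T)$. The horizon term is bounded by $C|u_t|$, so the Cauchy-Schwarz inequality and Eq.~\eqref{D} give
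\begin{equation}
\bar\Pi(x)\ge-Cx/T-C\sqrt{xD(T)/T}.
\end{equation}

Next we compare $\Pi$ with its homogeneous value. Its integrand is unchanged almost everywhere under $\psi\to|\psi|$. The terms without time derivatives differ from their homogeneous values by $O(d)$ after integration over $z$. The remaining terms are
\begin{equation}
\chi_tb_z/h+2a_ta_z+2a_t\psi_0',
\end{equation}
and the first two are also $O(d)$. Hence $\Pi=-\Delta+2\partial_t\int\psi_0'a+O(d)$. Combining the two estimates yields
\begin{equation}\label{master}
\Delta\le C\left[\bar d(x)+\frac{1+x}{T}+\sqrt{\frac{xD(T)}{T}}\right].
\end{equation}
The energy density is bounded, so $D\le C\ell$. This proves (a).

For (b) we need a bound on $D$ that does not involve $\ell$. Expand
\begin{equation}
\frac{\chi_x^2}{2h}=\frac{\rho^2}{2h}+\frac{\rho b_x}{h_0}+\rho b_x\left(\frac1h-\frac1{h_0}\right)+\frac{b_x^2}{2h}.
\end{equation}
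The second term integrates to zero over $x$, because $b=0$ at $x=0$ and $x=\ell$. The third is at least $-b_x^2/(4h)-Ca^2$. The first combines with $f\psi_z^2+W$ into the integrand of $G$. Since $\psi_0$ is a critical point of $G$, the integral of this combination is $G+\int[fa_z^2+O(a^2)]$. Therefore
\begin{equation}\label{coercive}
D(t)+cI(t)\le E_0+CN(t),\qquad I=\int_0^\ell dx\int\left(\psi_x^2+b_x^2+fa_z^2+fb_z^2\right).
\end{equation}

Put $Z=E_0+(2T)^{-1}\int_0^{2T}N\,dt$. Averaging Eq.~\eqref{coercive} over $[0,T]$ gives $\bar I\le CZ$. Averaging it over $[T,2T]$ gives $D(T)\le CZ$, because $D$ is nondecreasing.

Let $X=\min\{\ell,\sqrt T\}$ and $0<\delta<1$. The layer $z>1-\delta$ contributes at most $C\delta$ to $d$, and outside it $f\ge\delta$. By Cauchy-Schwarz,
\begin{equation}
\frac1X\int_0^X\bar d\,dx\le C\delta+C\sqrt{\frac{Z}{\delta X}} .
\end{equation}
We average Eq.~\eqref{master} over $0\le x\le X$ and use $X/T\le1/X$. This gives
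\begin{equation}
\Delta\le C\left[\delta+\frac{1+\sqrt T}{T}+\sqrt{\frac{Z}{\delta X}}\right].
\end{equation}
Choose $\delta$ small and $T$ large, so that the first two terms contribute at most $\Delta/2$. Then $Z\ge cX$, which is Eq.~\eqref{R2b}.
\end{proof}

The trigger is thus the pressure difference between the kink core and the condensate. This difference can be sustained only by friction at the horizon, and the energy lost to friction must come from converting more of the condensate.

Part (a) applies to every homogeneous state with $\Delta>0$, whatever the mean density. A condensed plateau that survives at late times must therefore have $\Delta\le0$, so it lies at or beyond the binodal. This agrees with the observation in Ref.~\cite{source} that the final condensate exceeds its static value at the quench endpoint.

\subsection{Unstable modes of the invaded phase}\label{sec34}

Ahead of a front the fields are close to the homogeneous state. We now let $a=\psi-\psi_0$ and $b=\chi-\rho x$ be linear perturbations on the infinite line, and define
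\begin{equation}
\beta=2\alpha\rho z^2\psi_0,\qquad \mathcal H=-\partial_zf\partial_z+\left(\tfrac12W_{\psi\psi}-\frac{\rho^2h_{\psi\psi}}{4h^2}\right)_{\psi=\psi_0}.
\end{equation}
In the static time, a Fourier component $\mathbf v=(a,b)$ of wavenumber $k$ obeys $\partial_{t_s}^2\mathbf v+H_k\mathbf v=0$. Expanding the action shows that $H_k$ is self-adjoint, with norm and quadratic form
\begin{align}
\|\mathbf v\|^2&=\int\frac1f\left(|a|^2+\frac{|b|^2}{2h_0}\right),\\
Q_k&=\int\left[a^*(\mathcal H+k^2)a+\frac{f|b_z|^2+|ikb-\beta a|^2}{2h_0}\right].\label{Q}
\end{align}
In the tortoise coordinate all potentials decay exponentially towards the horizon, so the negative spectrum is discrete. The growing modes $e^{\gamma t}$ thus have real $\gamma$, and the rest of the solution grows at most linearly.

Let $-k_0^2$ be the lowest eigenvalue of $\mathcal H$ in $L^2(dz)$. Since $Q_k\ge(k^2-k_0^2)\int|a|^2$ and $\int|a|^2\le\|\mathbf v\|^2$, every growing mode satisfies
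\begin{equation}\label{disc}
\gamma^2+k^2\le k_0^2 .
\end{equation}

We also need the modes at complex $k$. For perturbations proportional to $e^{\gamma t+ikx}$ in the ingoing time, put $s=ikb$ and $j=(s-\beta a)/h_0$. Equations \eqref{chi} and \eqref{psi} become
\begin{equation}\label{modes}
2\gamma a'+(\mathcal H+k^2)a=\tfrac12\beta j,\qquad \frac{\gamma s'}{h_0}+\left(\frac{\gamma s-fs'}{h_0}\right)'=-k^2j,
\end{equation}
with $a=0$ and $\gamma s-s'=0$ at $z=0$. For $\mathrm{Re}\,\gamma>-3/2$, the solutions analytic at the horizon are fixed by $a(1)$ and $s(1)$, and depend analytically on the parameters. The quasinormal modes are therefore the zeros of an analytic $2\times2$ determinant $\mathcal D(\gamma,k^2)$.

Integrating the second equation gives
\begin{equation}\label{sumrule}
\gamma\left[\frac{s(1)}{\sigma}+\int\frac{s'}{h_0}\right]=-k^2\int j,\qquad \sigma\equiv h_0(1),
\end{equation}
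where $\sigma$ is the horizon conductivity \cite{IqbalLiu}. At $k=0$ the equation for $s$ decouples, and the same integration shows that it contributes a factor $\gamma/\sigma+O(\gamma^2)$ to $\mathcal D$.

If the Hessian of $G$ with respect to $\psi$ is nondegenerate, $\gamma=0$ is thus a simple zero, and it continues analytically in $k^2$. At $k=0$ the mode is $s=1$, $a=a_0\equiv\partial_\rho\psi_0$, $j=j_0\equiv\partial_\rho(\rho/h_0)$. Since $\int j_0=\mu_\rho$, Eq.~\eqref{sumrule} gives the Einstein relation
\begin{equation}\label{Einstein}
\gamma=-\sigma\mu_\rho k^2+O(k^4).
\end{equation}

\paragraph{Near the spinodal point.}
At $\rho_s$ we have $\gamma=O(k^4)$. Let $a_1,s_1,j_1$ be the coefficients of $k^2$ in the mode. Equations \eqref{modes} give
\begin{equation}
\mathcal Ha_0=\tfrac12\beta j_0,\qquad \mathcal Ha_1+a_0=\tfrac12\beta j_1,\qquad \frac{fs_1'}{h_0}=Y(z)\equiv\int_0^zj_0\,dz',
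\end{equation}
with $Y(1)=\mu_\rho=0$. Symmetry of $\mathcal H$ implies $\int\beta(a_0j_1-a_1j_0)=2\int a_0^2$. Substituting $\beta a=s-h_0j$ turns this into $\int j_1=2\int a_0^2+\int s_1j_0$. After an integration by parts, Eq.~\eqref{sumrule} yields
\begin{equation}\label{CHs}
\gamma=-\sigma k^2\left[\mu_\rho+\mathcal Kk^2+O\big(k^4,(\rho-\rho_s)k^2\big)\right],\qquad \mathcal K=\int\left(2a_0^2-\frac{h_0Y^2}{f}\right)\bigg|_{\rho_s}.
\end{equation}

\paragraph{Near the tricritical point.}
Here the order parameter is also slow. At $\rho=\rho_c$ we have $\beta=0$ and $\mathcal H=L_c$. Projecting the first of Eqs.~\eqref{modes} on $\xi$ gives the root $\gamma=-k^2/\xi(1)^2+O(k^4)$, and Eq.~\eqref{sumrule} gives the root $\gamma=-k^2+O(k^4)$.

The determinant is even in $q$, and $\gamma=0$ is always a root at $k=0$. By the Weierstrass preparation theorem, the zeros near the origin are those of
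\begin{equation}\label{Wei}
\gamma^2+B_1\gamma+k^2B_2=0,
\end{equation}
with $B_1$ and $B_2$ analytic in $k^2$, $n$ and $\epsilon$.

The quartic part of $G$ evaluated on $\xi$ is $g^2/2-\epsilon$. Half the Hessian of $G$ therefore has lowest eigenvalue $2g^2n[1+O(\epsilon+n)]$. The same projection then gives the nonzero root at $k=0$, namely $\gamma=-2g^2n/\xi(1)^2$ to this accuracy. This root, the two roots at $n=0$ and Eq.~\eqref{Einstein} fix the coefficients:
\begin{equation}\label{B}
B_1=\frac{2g^2n}{\xi(1)^2}+\left(1+\frac1{\xi(1)^2}\right)k^2,\qquad B_2=\frac{2g^2n\,\mu_\rho+k^2}{\xi(1)^2}.
\end{equation}
Each term carries a factor $1+O(\epsilon+n+|k|^2)$.

Since $k_0^2=O(n)$, Eq.~\eqref{disc} shows that Eq.~\eqref{Wei} contains every growing mode. For real $k$ we have $B_1>0$, so there is one growing mode when $k^2B_2<0$ and none otherwise. In particular, \emph{the states with $\rho_s<\rho<\rho_b$ have no growing mode, although a kink destroys them by Result~\ref{R2}.}

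In the spinodal region define
\begin{equation}\label{scales}
k_1^2=2g^2n|\mu_\rho|,\qquad \gamma_1=|\mu_\rho|k_1^2 .
\end{equation}
For complex $|k|\le3k_1$ we have $k^2/n=O(\epsilon)$ and $k^2B_2/B_1^2=O(\epsilon^2)$. The smaller root of Eq.~\eqref{Wei} is then simple and equals
\begin{equation}\label{CH}
\gamma(k)=\gamma_1\left[(k/k_1)^2-(k/k_1)^4+O(\delta)\right],
\end{equation}
with $\delta=\epsilon$, uniformly for $0<r<1$.

\subsection{Invasion velocity}

A \emph{seed} is a set of smooth initial data for the linear equations, compactly supported in $x$ and in $0<z<1$. In this subsection $t$ stands for the static time, which agrees with the ingoing time at the boundary. Let $M(t,x)$ be the $L^2$ norm of $(a,b)$ over $0<z<1/2$. We define the linear spreading velocity by
\begin{equation}\label{vstar}
v_*=\inf\Big\{v>0:\ \sup_{|x|\ge vt}M(t,x)\le e^{o(t)}\ \text{ as }t\to\infty\Big\}.
\end{equation}
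It marks the edge of the region of exponential growth, and ignores radiation that runs ahead without being amplified. Bulk causality gives $v_*\le1$. A nonlinear front that moves at $v_*$ is called pulled \cite{vanSaarloos}.

Let $\gamma_{\max}$ be the largest growth rate at real $k$, and let $k_c\le k_0$ be the supremum of the unstable wavenumbers.

\begin{result}\label{R3}
For any couplings, a homogeneous state with $\mu_\rho<0$ is unstable, and every seed that excites a fastest mode has
\begin{equation}\label{bound}
\frac{2\gamma_{\max}}{\pi k_c}\le v_*\le1 .
\end{equation}
\end{result}

\begin{proof}
As in Ref.~\cite{HollandsWald}, we use a variation along the family of static states as a trial function. For $a=a_0$ and $ikb=1$, the relation $\mathcal Ha_0=\beta j_0/2$ gives
\begin{equation}
Q_k=\tfrac12\mu_\rho+k^2\int a_0^2,
\end{equation}
which is negative for small $k$. Because $\int f^{-1}$ diverges, a logarithmic cutoff at the horizon makes the trial function normalizable at an arbitrarily small cost in $Q_k$. Hence $\gamma_{\max}>0$. By continuity it is attained at some $|k_m|<k_c$.

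Let $\mathcal O(t,x)$ be a bounded linear functional of the radial profile on $0<z<1/2$ that does not vanish on the excited mode. For $v>v_*$ put
\begin{equation}
R_t(k)=\int_{-vt}^{vt}\mathcal O(t,x)e^{-ikx}dx .
\end{equation}
By Eq.~\eqref{vstar} and causality, $R_t$ differs from the full Fourier transform by at most $e^{o(t)}$ on the real axis. So $t^{-1}\ln|R_t|$ is at most $\gamma_{\max}+o(1)$ on $[-k_c,k_c]$ and at most $o(1)$ on the rest of the real axis. At $k_m$ it tends to $\gamma_{\max}$.

The function $R_t$ is entire, of exponential type at most $vt$, and bounded on the real axis. For such a function, $\ln|R_t(k+i\kappa)|$ is at most $vt|\kappa|$ plus the Poisson integral of its boundary values \cite{Boas}. For real $k$ near $k_m$ this gives
\begin{align}
\frac{\ln|R_t(k+i\kappa)|}{t}&\le v|\kappa|+\gamma_{\max}-\frac{\gamma_{\max}}{\pi}\left(\arctan\frac{|\kappa|}{k_c-k}+\arctan\frac{|\kappa|}{k_c+k}\right)+o(1)\nonumber\\
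&\le\gamma_{\max}+\left(v-\frac{2\gamma_{\max}}{\pi k_c}\right)|\kappa|+O(|\kappa|^3)+o(1).
\end{align}
Since $\ln|R_t|$ is subharmonic, its value at $k_m$ cannot exceed its mean over a circle centered there. Letting first $t\to\infty$ and then the radius tend to zero shows that the coefficient of $|\kappa|$ is nonnegative.
\end{proof}

To evaluate $v_*$ we use the saddle point of the Cahn-Hilliard dispersion relation. The constant $c_*$ below is known \cite{LiuGoldenfeld,vanSaarloos,Scheel}. We give the argument to show that the other bulk modes do not change it.

\begin{lemma}
Suppose that all growing modes belong to one simple zero of $\mathcal D$, which has the form \eqref{CH} for $|k|\le3k_1$ with $\delta$ small. Then every seed that excites this branch has the same spreading velocity,
\begin{equation}
v_*=c_*\frac{\gamma_1}{k_1}[1+O(\delta)],\qquad c_*=\frac{2(2+\sqrt7)\sqrt{\sqrt7-1}}{3\sqrt6}\approx1.622 .
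\end{equation}
\end{lemma}

\begin{proof}
Use units with $k_1=\gamma_1=1$. By the spectral theorem for $H_k$, the solution on $0<z<1/2$ is
\begin{equation}
\int_{-2}^{2}\mathbf c(k,z)\,e^{\gamma(k)t+ikx}\,dk
\end{equation}
plus a remainder that grows at most polynomially, uniformly in $x$. Here $\mathbf c$ is the residue of the radial Green function applied to the seed. It is analytic for $|k|<3$, because the pole is simple and the seed has compact support. By assumption it is not identically zero.

For $x>0$, move the contour to $k=k_r+i\kappa$ with $0<\kappa\le1/2$. On the vertical sides $k_r=\pm2$ we have $\mathrm{Re}\,\gamma\le-12+23\kappa^2+O(\delta)<0$. On the horizontal side,
\begin{equation}
\mathrm{Re}\,(k^2-k^4)=\Phi(\kappa)-\left(k_r^2-\tfrac12-3\kappa^2\right)^2,\qquad \Phi=\tfrac14+2\kappa^2+8\kappa^4 .
\end{equation}
The two maxima in $k_r$ are nondegenerate and are exchanged by the exact symmetry $k\to-k^*$. They persist under the analytic correction, which changes $\Phi$ and its derivatives by $O(\delta)$. By the Cauchy-Riemann equations they are saddle points of $\gamma+ikv$ for $v=\Phi'(\kappa)$.

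Laplace's method gives two complex conjugate oscillating contributions on the ray $x=vt$, with growth rate
\begin{equation}
\Phi-\kappa\Phi'=\tfrac14-2\kappa^2-24\kappa^4+O(\delta).
\end{equation}
Their amplitude vanishes for at most finitely many $\kappa$. The rate decreases through zero at $\kappa_*^2=(\sqrt7-1)/24+O(\delta)$. So there is exponential growth on rays with $v$ arbitrarily close to $\Phi'(\kappa_*)$ from below. For $x\ge\Phi'(\kappa_*)t$, the contour at $\kappa_*$ shows that the integral is bounded. The case $x<0$ is the same. Thus $v_*=\Phi'(\kappa_*)=4\kappa_*(1+8\kappa_*^2)+O(\delta)$, as claimed.
\end{proof}

\begin{result}\label{R4}
In each of the following cases, $v_*$ is the same for all seeds that excite the unstable branch.

(a) Near the tricritical point, uniformly for $0<r<1$,
\begin{align}
v_*&=\frac{4c_*\epsilon^2}{g^2\sqrt{3w}}\;r^{1/2}(1-r)^{3/2}\,[1+O(\epsilon)],\label{vfinal}\\
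\gamma_{\max}&=\frac{2\epsilon^3}{3g^2w}\;r(1-r)^2\,[1+O(\epsilon)],\label{gfinal}
\end{align}
where $\epsilon\propto\lambda_t-\lambda$ and $w\propto\tau-\tau_t$ are given by Eqs.~\eqref{eps} and \eqref{w}.

(b) For any couplings, let $\rho_s$ be a simple zero of $\mu_\rho$ with $\mathcal K>0$. Assume that the state at $\rho_s$ has no mode with real $k$ and $\gamma\ge0$ other than a constant shift of $\chi$. Then, as $\rho\to\rho_s$ from the unstable side,
\begin{equation}\label{vspin}
v_*=c_*\,\sigma\,\mathcal K^{-1/2}|\mu_\rho|^{3/2}\,[1+O(\rho-\rho_s)].
\end{equation}
\end{result}

\begin{proof}
(a) The hypotheses of the lemma were established in section~\ref{sec34}. Equations \eqref{r} and \eqref{scales} give $k_1^2=4\epsilon^2r(1-r)/(3w)$. Inserting this into $v_*=c_*|\mu_\rho|k_1$ and $\gamma_{\max}=\gamma_1/4$, all valid up to factors $1+O(\epsilon)$, gives the two formulas.

(b) By Eq.~\eqref{disc} the growing modes stay in a compact set. By the assumption they can only tend to $\gamma=k=0$ as $\rho\to\rho_s$, so they belong to the branch \eqref{CHs}. That branch has the form \eqref{CH}, with $k_1^2=|\mu_\rho|/\mathcal K$, $\gamma_1=\sigma|\mu_\rho|k_1^2$ and $\delta=|\rho-\rho_s|$.
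\end{proof}

Both velocity formulas contain only static, homogeneous data. Equation \eqref{vfinal} vanishes at the two ends of the spinodal region, with exponents $1/2$ and $3/2$. As $\epsilon\to0$ its maximum lies at $r=1/4$ and has the value
\begin{equation}\label{vmax}
v_{\max}=\frac{3c_*\epsilon^2}{4g^2\sqrt w}\ \propto\ \frac{(\lambda_t-\lambda)^2}{\sqrt{\tau-\tau_t}} .
\end{equation}
The growth rate \eqref{gfinal} is largest at $r=1/3$. Reference~\cite{crossover} defined two crossover lines numerically, through the fastest invasion and through the fastest phase separation. Their counterparts in the linear theory are, at leading order,
\begin{equation}
\rho_{\rm inv}=\rho_c+\frac{g\epsilon}{12w},\qquad \rho_{\rm sep}=\rho_c+\frac{g\epsilon}{9w}.
\end{equation}
They are distinct, and their distances from $\rho_c$ are in the ratio $3:4$ for all $\alpha$ and $\tau>\tau_t$.

\section{Conclusions and outlooks}\label{sec4}

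We have shown that kink induced phase separation in this model follows from an exact inequality. The pressure at a symmetric kink is at least that of the normal phase, so a condensate of lower pressure cannot persist at any distance from it. The criterion $\Delta>0$ requires only the homogeneous equation of state. It holds in the unstable region where the effect was first seen, and also in a metastable window beyond it. Near the tricritical point that window is linearly stable and half as wide as the spinodal region, and static kinks appear exactly at its upper end.

We have also bounded the linear spreading velocity from below for all couplings and computed it in two limits. In these limits it is independent of the seed. Equation \eqref{vfinal} gives its dependence on $\rho$, $\lambda$ and $\tau$ and locates its turning point.

These results have three limitations. First, Result~\ref{R2} concerns odd solutions in the probe limit, and it assumes that they remain regular. Second, Results~\ref{R3} and \ref{R4} concern the linearized leading edge. We expect the nonlinear front in the spinodal region to be pulled, as Cahn-Hilliard fronts are in simulations \cite{vanSaarloos}, but the only nonlinear growth law proved here is Eq.~\eqref{R2b}. Third, the velocity formulas are asymptotic, and we make no quantitative comparison with the fits at $\lambda=-4$ in Refs.~\cite{source,crossover}.

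A direct test would be to repeat the quench of Ref.~\cite{source} with an endpoint between $\rho_s$ and $\rho_b$. There we expect a single layer of normal phase to widen diffusively around each kink, which would saturate the exponent in Eq.~\eqref{R2b}. It also remains to find the threshold for curved walls and for the vortices of Ref.~\cite{seeded}, where wall tension and circulation enter the force balance.

\end{document}
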